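\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Induced subdivisions from random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hunter, Milojevi\'c, Morawski and Sudakov recently obtained nearly tight bounds on the average degree that forces an induced subdivision of $K_h$ in a $K_{s,t}$-free graph, and in a $C_{2k}$-free graph with $k\ge3$.

We give a short common proof of their two theorems. The branch vertices are chosen at random and joined by random walks, and the local lemma keeps the walks apart. The graph never has to be made nearly regular. The proof also improves the two bounds, from $h^{2(s-1)}\log^{7(s-1)}h$ to $h^{2(s-1)}\log^{4(s-1)}h$ and from $h\log^5h$ to $h\log^4h$.
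\end{abstract}

\section{Introduction}

To \emph{subdivide} a graph $H$ is to replace its edges by paths with disjoint interiors. The original vertices are then called \emph{branch vertices}. Mader~\cite{Mader} discovered that large average degree alone forces a subdivision of any given graph. The right order of magnitude for cliques was found by Bollob\'as and Thomason and by Koml\'os and Szemer\'edi.

\begin{theorem}[\cite{BT,KS}]\label{thm:BTKS}
There is an absolute constant $C_0$ such that, for every $h$, average degree at least $C_0h^2$ forces a (not necessarily induced) subdivision of $K_h$.
\end{theorem}

Less is needed when the host graph is locally sparse. For example, Liu and Montgomery~\cite{LM} showed that average degree linear in $h$ suffices in $C_4$-free graphs.

For \emph{induced} subdivisions some sparsity assumption is unavoidable, as complete bipartite graphs show. K\"uhn and Osthus~\cite{KO} proved that excluding one complete bipartite subgraph is enough. Polynomial bounds in their theorem came much later~\cite{DGHMS,GH,BBCD}, and host graphs of large girth were treated in~\cite{GHgirth,KW}. Hunter, Milojevi\'c, Morawski and Sudakov~\cite{HMMS} then came close to determining the dependence on $h$ when the excluded subgraph is a fixed complete bipartite graph or a fixed even cycle. The purpose of this paper is to give a simpler proof of their two main theorems, in the following slightly stronger form.

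\begin{theorem}\label{thm:kst}
For all $t\ge s\ge2$ there is $C=C(s,t)$ with the following property. If $h\ge2$ and $G$ is a $K_{s,t}$-free graph with $d(G)\ge Ch^{2(s-1)}\log^{4(s-1)}h$, then every graph on $h$ vertices has a subdivision that is an induced subgraph of $G$.
\end{theorem}

\begin{theorem}\label{thm:c2k}
For all $k\ge3$ there is $C=C(k)$ with the following property. If $h\ge2$ and $G$ is a $C_{2k}$-free graph with $d(G)\ge Ch\log^4h$, then every graph on $h$ vertices has a subdivision that is an induced subgraph of $G$.
\end{theorem}

In~\cite{HMMS} the logarithms have exponents $7(s-1)$ and $5$ respectively. As explained there, little room remains in the powers of $h$. Degrees of order $h$ are needed at the branch vertices, and random graphs show that the exponent of $h$ in Theorem~\ref{thm:kst} cannot go below $2(s-1)-O(s^2/t)$.

The proof in~\cite{HMMS}, which is the only earlier one we know of, makes the graph nearly regular by an iterative procedure and reduces the $K_{s,t}$-free case to a $K_{2,\log d}$-free one. It then builds the paths one by one in a sublinear expander. The paths must drift away from the branch vertices, exhausted neighbourhoods must be discarded, and the $C_{2k}$-free case requires cleaned second neighbourhoods and an auxiliary conflict graph. We need none of these steps. We choose all the paths at once, by a random experiment that is the same for both theorems. The only results quoted without proof are the local lemma and Theorem~\ref{thm:BTKS}. As in~\cite{HMMS}, the latter is used only to deal with vertices of very large degree.

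Random paths have a long history in such problems. Broder, Frieze and Upfal~\cite{BFU94,BFU99} routed paths in expanders by random walks through random midpoints, and combined random walks with the local lemma. Jiang, Letzter, Methuku and Yepremyan~\cite{JLMY} used mixing in nearly regular expanders to find rainbow subdivisions. Closest to our embedding is the work of Korhonen and Lokshtanov~\cite{KL}, who find induced \emph{minors} by taking random branch vertices and random paths and applying the local lemma. They can allow paths with a common end to meet. For a subdivision these paths must be kept apart too, and here this has to be done with no loss depending on the order of the graph. Other borrowed ideas are credited where they appear.

\medskip\noindent\textbf{Notation.}
Logarithms are natural unless a base is shown, and $x_+=\max(x,0)$. We write $d(G)$ and $\Delta(G)$ for the average and maximum degree. For vertex sets $A$ and $S$, which may overlap, $e(A,S)$ counts the adjacent pairs in $A\times S$. Further, $e(S)$ is the number of edges inside $S$, $\partial S$ is the number of edges leaving $S$, and $\vol S=\sum_{x\in S}\deg x$. Two vertices \emph{touch} if they are equal or adjacent. Two sets touch if a vertex of one touches a vertex of the other.

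A graph is \emph{balanced} if none of its subgraphs has larger average degree. A balanced graph of average degree $D$ has minimum degree at least $D/2$ and is $D$-degenerate. In such a graph we always fix an orientation in which every out-neighbourhood $N^+(x)$ has size at most $D$.

A subdivision is \emph{proper} if all its paths have length at least two. Deleting the interiors of the unwanted paths turns an induced proper subdivision of $K_h$ into an induced subdivision of any given $h$-vertex graph, so we only look for the former.

\medskip\noindent\textbf{Organization of the paper.}
After the outline in Section~\ref{sec:outline}, we bound the maximum degree in Section~\ref{sec:irregular}. Section~\ref{sec:walks} contains the random walk argument. The two theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:remarks} has some closing comments.

\section{Proof outline}\label{sec:outline}

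Let $G$ be a balanced graph of average degree $d$ that is $K_{s,t}$-free or $C_{2k}$-free. The proof has four steps.

\medskip\noindent\textbf{Removing very large degrees:}
Either $G$ already contains the subdivision, or we can delete all vertices of degree above $d^{O(1)}$ and lose only a constant factor in the average degree. This crude bound is all the regularity we need.

\medskip\noindent\textbf{Making the walk spread:}
We pass to a subgraph that maximizes the average degree, with a small bonus for having few edges. In it, the transition probabilities of the lazy random walk fall below $d^{O(1)-r}$ within $O(r^4\log^2d)$ steps, for every $r$ until the walk has mixed.

\medskip\noindent\textbf{Joining the branch vertices:}
For each pair of branch vertices we run a walk from each of the two to a common random endpoint. These walks may be very long. However, the spreading makes late collisions so unlikely that only $O(\log^4d)$ pairs of times matter for any two walks. Let $\rho$ bound the probability that two walks from a common random vertex touch at a given pair of times, and let $\sigma$ be the same probability for independent starting vertices. Each walk has to avoid about $h$ walks of the first kind and $h^2$ of the second. The local lemma therefore succeeds once $(h\rho+h^2\sigma)\log^4d$ is small.

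\medskip\noindent\textbf{Using the forbidden subgraph:}
Counting walks of length two and three gives $\rho,\sigma=O(d^{-1/(s-1)})$ in the $K_{s,t}$-free case, and $\rho=O(1/d)$, $\sigma=O(1/d^2)$ in the $C_{2k}$-free case.

\section{Highly irregular graphs}\label{sec:irregular}

Since a $C_{2k}$-free graph is $K_{k,k}$-free, one lemma serves for both theorems. It applies Theorem~\ref{thm:BTKS} to an auxiliary graph, an idea that goes back to~\cite{KO}, and its sampling step is essentially the one in~\cite[Lemma~3.5]{HMMS}. We avoid the case analysis made there by counting cliques in a degenerate graph, a device familiar from sparse graph classes (see, for example,~\cite{Gaj}).

\begin{lemma}\label{lem:degree}
Let $t\ge2$, let $d$ be sufficiently large in terms of $t$, and let $3\le h\le d$. Let $G$ be a balanced $K_{t,t}$-free graph with $d(G)=d$. Then $G$ contains an induced proper subdivision of $K_h$, or an induced subgraph $G'$ with $d(G')\ge d/10$ and $\Delta(G')\le d^{5t}$.
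\end{lemma}

\begin{proof}
Let $n=|V(G)|$ and $B=\{x:\deg x>d^{5t}\}$, so that $|B|\le nd^{1-5t}$. At least $n/2$ vertices have degree at most $2d$. Let $A$ consist of those among them that have at least $t$ neighbours in $B$. If $|A|\le n/4$, then at least $n/4$ vertices have degree at least $d/2-t$ in $G-B$, and we take $G'=G-B$.

Otherwise, by degeneracy, $A$ contains an independent set $I$ with $|I|\ge n/(4d+4)$. Let $\Gamma$ be the graph on $B$ in which two vertices are joined if they have a common neighbour in $I$. Every vertex of $I$ is adjacent in $G$ to all vertices of some $t$-clique of $\Gamma$, and any $t$ vertices have fewer than $t$ common neighbours in $G$. So the number of $t$-cliques of $\Gamma$ is at least
\[
|I|/t>nd^{-4}\ge|B|\,(d^5)^{t-1}.
\]
Hence $\Gamma$ is not $d^5$-degenerate, and some nonempty $\Gamma[B']$ has minimum degree above $d^5$. As $G[B']$ has at most $d|B'|/2$ edges, at least $d^5|B'|/4$ edges of $\Gamma[B']$ are non-edges of $G$. For each such edge $e=bb'$, fix a common neighbour $a_e\in I$ of $b$ and $b'$.

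Put each vertex of $B'$ into a set $R$ independently with probability $p=1/(8d)$. Call such an edge $e=bb'$ \emph{good} if $R$ contains $b$ and $b'$ but no other vertex of $N(a_e)\cup N^+(b)\cup N^+(b')$, where neighbourhoods are taken in $G$. This has probability at least $p^2(1-4dp)=1/(128d^2)$. So for some $R$ the good edges form a graph on $B'$ of average degree at least $d^3/256\ge C_0h^2$. By Theorem~\ref{thm:BTKS}, this graph contains a subdivision of $K_h$.

Replace each edge $e=bb'$ of this subdivision by the path $ba_eb'$. The ends of good edges lie in $R$ and have no out-neighbour in $R$, so they form an independent set in $G$. The vertices $a_e$ lie in the independent set $I$ and satisfy $N(a_e)\cap R=e$, so in particular they are distinct. We have thus found an induced proper subdivision of $K_h$.
\end{proof}

\section{Graphs of polynomial maximum degree}\label{sec:walks}

For a graph $F$ without isolated vertices, let $M=\vol V(F)$ be twice its number of edges. Let $P$ be the transition matrix of the simple random walk on $F$, and let $Q=(\mathrm{Id}+P)/2$ be that of the lazy walk. Both walks are reversible with respect to the distribution $\pi(x)=\deg(x)/M$.

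\subsection{Making the walk spread}

\begin{definition}[Spreading graph]
Let $d\ge2$, and put $T=2\lceil10^6\log^2d\rceil$ and $\mu=\lceil\log_dM\rceil$. We call $F$ \emph{$d$-spreading} if, for all vertices $x$ and $y$,
\begin{align}
Q^m(x,y)&\le2d^{1-r}\deg y&&\text{whenever }r\in\{1,\dots,\mu\}\text{ and }m\ge r^4T,\label{eq:upper}\\
Q^m(x,y)&\ge\pi(y)/2&&\text{whenever }m\ge\mu^4T.\label{eq:lower}
\end{align}
\end{definition}

\begin{lemma}\label{lem:spread}
For every $d\ge2$, every graph $G$ with at least one edge has a balanced $d$-spreading induced subgraph $F$ with $d(F)\ge d(G)/2$.
\end{lemma}

The choice of $F$ is a version, for edges and volumes, of the way Koml\'os and Szemer\'edi~\cite{KS} find sublinear expanders. That expansion at every scale controls the walk is known from~\cite{LK,MP}. We include the short calculation, following the method of Goel, Montenegro and Tetali~\cite{GMT}.

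\begin{proof}
\textbf{Expansion.}
The function $\phi(v)=1+1/(1+\log_dv)$ is decreasing on $[1,\infty)$ and has values in $(1,2]$. Among the induced subgraphs $F$ with at least one edge, take one that maximizes $d(F)\,\phi(2|E(F)|)$, and put $D=d(F)$. Then $D\ge d(G)/2$, and $F$ is balanced because $\phi$ is decreasing. From now on we work in $F$.

Let $S$ be a nonempty vertex set and let $v=\vol S$. Subtracting $2e(V(F)\setminus S)\le D|V(F)\setminus S|$ from $M=D|V(F)|$ gives $D|S|\le v+\partial S$. Also $2e(S)=v-\partial S\le v$, so maximality gives
\[
(v-\partial S)\,\phi(v)\le D|S|\,\phi(M)\le(v+\partial S)\,\phi(M).
\]
Thus $\partial S\ge v(\phi(v)-\phi(M))/4$. Now fix $r\in\{1,\dots,\mu\}$, and put $R=\min(d^r,M)$ and $\eps=1/(16r^2\log d)$. If $v\le R$, then $\phi(v)-\phi(M)\ge\phi(v)-\phi(R)\ge\log_d(R/v)/(1+r)^2$. Therefore
\begin{equation}\label{eq:expansion}
\partial S\ge\eps\log\Big(\frac{R}{\vol S}\Big)\vol S\qquad\text{whenever }0<\vol S\le R.
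\end{equation}

\smallskip\noindent\textbf{Decay of the norm.}
For real functions on $V(F)$ write
\[
\langle f,g\rangle=\sum_yf(y)g(y)\deg y,\qquad\|f\|^2=\langle f,f\rangle,\qquad\cE(f)=\sum_{yy'\in E(F)}(f(y)-f(y'))^2.
\]
The operator $Q$ is self-adjoint with eigenvalues in $[0,1]$, so $\|Qf\|^2\le\langle f,Qf\rangle=\|f\|^2-\cE(f)/2$. Fix a vertex $x$ and let $f^x_m(y)=Q^m(x,y)/\deg y$. Then $\langle f^x_m,1\rangle=1$, and $f^x_{m+1}=Qf^x_m$ by reversibility. In particular, the numbers $z_m=\log(3R\|f^x_m\|^2/4)$ are non-increasing.

Suppose that $z_m>0$. Write $f=f^x_m$, $w=\|f\|^2$ and $g=(f-3w/4)_+$. From $w\le\langle f,g\rangle+3w/4$ and Cauchy--Schwarz we get $\|g\|^2\ge w/16$. Since $\langle f,1\rangle=1$, the support of $g$ has volume at most $4/(3w)=Re^{-z_m}$. Apply~\eqref{eq:expansion} to the sets $\{g^2>\lambda\}$, integrate over $\lambda>0$, and use Cauchy--Schwarz again:
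\[
\eps z_m\|g\|^2\le\sum_{yy'\in E(F)}|g(y)^2-g(y')^2|\le\sqrt{2\cE(g)}\,\|g\|.
\]
Hence $\cE(f)\ge\cE(g)\ge\eps^2z_m^2w/32$, which gives $z_{m+1}\le z_m-\eps^2z_m^2/64$.

It follows that $1/z_m$ grows by at least $\eps^2/64$ in each step for as long as $z_m$ stays positive. So $z_m\le64/(\eps^2m)$ for all $m\ge1$. For $m\ge r^4T/2$ this is less than $\log(9/8)$, and thus $\|f^x_m\|^2\le3/(2R)$.

\smallskip\noindent\textbf{Pointwise bounds.}
Given $m\ge r^4T$, write $m=a+b$ with integers $a,b\ge r^4T/2$. By reversibility,
\[
Q^m(x,y)/\deg y=\langle f^x_a,f^y_b\rangle\le3/(2R).
\]
This proves~\eqref{eq:upper}, since $R\ge d^{r-1}$. If $r=\mu$, then $R=M$, so $\|f^x_a-1/M\|^2=\|f^x_a\|^2-1/M\le1/(2M)$, and the same holds for $f^y_b$. Then
\[
\langle f^x_a,f^y_b\rangle=1/M+\langle f^x_a-1/M,\,f^y_b-1/M\rangle\ge1/(2M),
\]
which is~\eqref{eq:lower}.
\end{proof}

\subsection{Finding induced subdivisions}

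The two parameters from the outline are
\[
\rho(F)=\sup_{m\ge2}\ \sum_{x\text{ touches }y}\pi(x)P^m(x,y)\qquad\text{and}\qquad\sigma(F)=\sum_{x\text{ touches }y}\pi(x)\pi(y),
\]
where the sums run over ordered pairs $(x,y)$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:link}
For every positive integer $K$ there is $c>0$ such that the following holds whenever $d$ is sufficiently large and $3\le h\le d$. If $F$ is $d$-spreading, $\Delta(F)\le d^K$ and
\[
\big(h\rho(F)+h^2\sigma(F)\big)\log^4d\le c,
\]
then $F$ contains an induced proper subdivision of $K_h$.
\end{lemma}

We use the Lov\'asz local lemma in the following form. It follows from~\cite[Lemma~5.1.1]{AS} by giving each event twice its probability as its weight.

\begin{lemma}[Local lemma]\label{lem:LLL}
Consider finitely many events, each determined by a nonempty subset of a family of independent random variables. Suppose that, for each event, the probabilities of the events that share a variable with it (itself included) add up to at most $1/4$. Then with positive probability none of the events occurs.
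\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Write $\rho,\sigma,\Delta$ for the parameters of $F$, and let $L=\mu^4T$. A \emph{free arm} from a vertex $v$ is the random sequence $(X_0,\dots,X_L)$ obtained by choosing a uniformly random neighbour $X_0$ of $v$ and then taking $L$ steps of the lazy walk. We also regard an arm as a set of vertices. Let $\alpha(v)$ be the probability that two independent free arms from $v$ touch. Let $\beta(u,v)$ be the probability that $\{u\}\cup W$ touches $\{v\}\cup W'$, where $W$ and $W'$ are independent free arms from $u$ and $v$. Denote by $\bar\alpha$ and $\bar\beta$ the means of these quantities when $u$ and $v$ are independent samples from $\pi$.

\medskip\noindent\textbf{Step 1: Free arms rarely touch.}
Let $v$ have law $\pi$ and, given $v$, let $(X_a)$ and $(Y_b)$ be independent free arms from $v$. By reversibility,
\[
\Pr[X_a=x,\ Y_b=y]=\pi(x)\,(P^2Q^{a+b})(x,y).
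\]
The matrix $P^2Q^{a+b}$ is a convex combination of powers $P^m$ with $m\ge2$, so $X_a$ touches $Y_b$ with probability at most $\rho$. For late times there is a second bound. Define the integer $r\le\mu$ by $r^4T\le\max(a,b)<(r+1)^4T$. If $r\ge1$, then by~\eqref{eq:upper} the same probability is at most $(\Delta+1)\cdot2\Delta d^{1-r}\le4d^{2K+1-r}$. Summing over $a$ and $b$, and using the second bound when $r\ge r_0:=2K+4$, we get
\[
\bar\alpha\le r_0^8T^2\rho+\sum_{r\ge r_0}(r+1)^8T^2\cdot4d^{2K+1-r}=O_K\big(T^2(\rho+d^{-3})\big).
\]
Next, $v$ and every $X_a$ have law $\pi$, so $\bar\beta\le(L+2)^2\sigma\le4\mu^8T^2\sigma$. If $\mu<r_0$, this is $O_K(T^2\sigma)$. Otherwise it is $O_K(T^2d^{-3})$, because $\sigma\le(\Delta+1)\Delta/M\le2d^{2K+1-\mu}$. As $h\le d$, for small $c$ and large $d$ we obtain
\begin{equation}\label{eq:mean}
h\bar\alpha+2h^2\bar\beta=O_K\big((h\rho+h^2\sigma+1/d)\log^4d\big)\le1/128.
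\end{equation}

\medskip\noindent\textbf{Step 2: The branch vertices.}
Sample $v_1,\dots,v_{2h}$ independently from $\pi$. Put $p_{ii}=\alpha(v_i)$, and $p_{ij}=\beta(v_i,v_j)$ for $i\ne j$. By~\eqref{eq:mean}, each row of the matrix $(p_{ij})$ has expected sum at most $1/(128h)$. So in some outcome at least half of the rows have sum at most $1/(64h)$. Fix such an outcome, keep $h$ of these indices, and relabel them so that
\begin{equation}\label{eq:rows}
\sum_{j=1}^hp_{ij}\le\frac1{64h}\qquad\text{for }i=1,\dots,h.
\end{equation}

\medskip\noindent\textbf{Step 3: The arms.}
Independently for each pair $\{i,j\}\subseteq\{1,\dots,h\}$, sample a vertex $z$ from $\pi$, and then sample free arms $W_{ij}$ from $v_i$ and $W_{ji}$ from $v_j$, both conditioned to end at $z$. By~\eqref{eq:lower}, a free arm ends at $z$ with probability at least $\pi(z)/2$. Hence $W_{ij}$ takes any given value with at most twice the probability that a free arm from $v_i$ does.

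Let $W_{ij}$ and $W_{i'j'}$ be arms with $\{i,j\}\ne\{i',j'\}$. Say that they \emph{clash} if
\begin{itemize}
\item $i=i'$ and $W_{ij}$ touches $W_{i'j'}$, or
\item $i\ne i'$ and $\{v_i\}\cup W_{ij}$ touches $\{v_{i'}\}\cup W_{i'j'}$.
\end{itemize}
The two arms are independent, so they clash with probability at most $4p_{ii'}$. By~\eqref{eq:rows}, the probabilities of all clashes involving a given arm $W_{ij}$ add up to at most $h\sum_{i'}4p_{ii'}\le1/16$. Regard each pair $(W_{ij},W_{ji})$ as one random variable. A clash is determined by two of these variables, which together consist of four arms. So Lemma~\ref{lem:LLL} applies and gives an outcome with no clash.

\medskip\noindent\textbf{Step 4: The subdivision.}
For distinct $i,j,l$, the arms $W_{ij}$ and $W_{li}$ do not clash, so $v_l$ touches neither $v_i$ nor $W_{ij}$. As $h\ge3$, the vertices $v_1,\dots,v_h$ are in particular distinct and pairwise non-adjacent. The set $\{v_i,v_j\}\cup W_{ij}\cup W_{ji}$ induces a connected graph, and we take a shortest path from $v_i$ to $v_j$ in it. This path is induced and has length at least two. Its interior lies in $W_{ij}\cup W_{ji}$, so it touches neither another branch vertex nor the interior of another such path. These paths form an induced proper subdivision of $K_h$.
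\end{proof}

\subsection{Counting short walks}

It remains to estimate $\rho$ and $\sigma$. Vertices of large degree cause no difficulty here, because reversibility lets us look only at out-neighbourhoods.

\begin{lemma}\label{lem:count}
Let $F$ be a balanced graph of average degree $D\ge1$.
\begin{enumerate}
\item If $F$ is $K_{s,t}$-free, where $t\ge s\ge2$, then $\rho(F)$ and $\sigma(F)$ are $O_{s,t}(D^{-1/(s-1)})$.
\item If $F$ is $C_{2k}$-free, where $k\ge3$, then $\rho(F)=O_k(1/D)$ and $\sigma(F)=O_k(1/D^2)$.
\end{enumerate}
\end{lemma}

For the second part we need three facts about $C_{2k}$-free graphs. The first two are of a standard kind, and similar statements appear in~\cite[Section~4.4]{HMMS}. The third counts walks of length three and is essentially a special case of a theorem of Gishboliner and Shapira~\cite{GS}.

\begin{lemma}\label{lem:cycle}
Let $k\ge3$, let $F$ be a $C_{2k}$-free graph on $n$ vertices, and let $x\in V(F)$.
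\begin{enumerate}
\item[(a)] If $x\notin A$ and $S\subseteq N(x)$, then $e(A,S)\le4k(|A|+|S|)$.
\item[(b)] The set $Z_x$ of vertices $w\ne x$ that have a common neighbour with $x$ has volume $O_k(n)$.
\item[(c)] $\sum_w\deg(w)\vol N(w)=O_k(n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count} assuming Lemma~\ref{lem:cycle}]
Let $N^+[x]=N^+(x)\cup\{x\}$ and $\theta=\max_{x,y}P^2(y,N^+[x])$. Both $\pi$ and the distributions $P^m(x,\cdot)$ with $m\ge2$ are mixtures of the distributions $P^2(y,\cdot)$, so they give mass at most $\theta$ to $N^+[x]$. If $x$ touches $y$, then $y\in N^+[x]$ or $x\in N^+[y]$. The summands defining $\rho$ and $\sigma$ are symmetric in $x$ and $y$, and therefore $\rho(F),\sigma(F)\le2\theta$.

Take $x,y$ attaining $\theta$, and put $A=N(y)\setminus\{x\}$ and $S=N^+(x)$. All degrees are at least $D/2$, so each step of the walk lands on $x$ with probability at most $2/D$. Hence
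\begin{equation}\label{eq:theta}
\theta\le\frac4D+\frac{2e(A,S)}{D\deg y},\qquad\text{where }|A|\le\deg y\text{ and }|S|\le D\le2\deg y.
\end{equation}

Suppose that $F$ is $K_{s,t}$-free. We use the count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Since $x$ is adjacent to all of $S$, any $s-1$ vertices of $A$ have fewer than $t$ common neighbours in $S$. Thus $\sum_{w\in S}\binom{|N(w)\cap A|}{s-1}\le t\binom{|A|}{s-1}$, and so $\sum_{w\in S}(|N(w)\cap A|-s)_+^{s-1}\le t|A|^{s-1}$. H\"older's inequality now gives
\[
e(A,S)\le t|A||S|^{1-1/(s-1)}+s|S|.
\]
By~\eqref{eq:theta}, $\theta=O_{s,t}(D^{-1/(s-1)})$, which proves the first part.

If $F$ is $C_{2k}$-free, then~\eqref{eq:theta} and Lemma~\ref{lem:cycle}(a) give $\theta=O_k(1/D)$. Moreover, with $n=|V(F)|$,
\[
(Dn)^2\sigma(F)=\sum_w\deg(w)\big(\deg w+\vol N(w)\big)\le2\sum_w\deg(w)\vol N(w)=O_k(n^2)
\]
by Lemma~\ref{lem:cycle}(c).
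\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
A bipartite graph with more than $k$ times as many edges as vertices has a subgraph of minimum degree above $k$. In that subgraph a path can be extended greedily as long as at most $k$ vertices of each side are used or forbidden.

(a) Colour the vertices red or blue at random, and keep the edges from a red vertex of $A$ to a blue vertex of $S$. Some colouring keeps at least $e(A,S)/4$ edges. If this exceeds $k(|A|+|S|)$, then the kept edges contain a path of length $2k-2$ with blue ends. Together with $x$ it forms a $C_{2k}$.

(b) Give each $w\in Z_x$ a \emph{parent} $p(w)\in N(x)\cap N(w)$. There are at least $\vol Z_x-2n$ pairs $(w,z)$ with $w\in Z_x$ and $z\in N(w)\setminus\{x,p(w)\}$. Colour the vertices at random with three colours, and keep the edge $wz$ of such a pair if $p(w)$ is green, $w$ is blue and $z$ is red. If $\vol Z_x>(27k+2)n$, then some colouring keeps more than $kn$ edges. These contain a bipartite graph $\Gamma$ of minimum degree above $k$. Neither $x$ nor the parent of any blue vertex of $\Gamma$ belongs to $\Gamma$.

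Suppose first that some red vertex $z$ has $\Gamma$-neighbours $w,w'$ with different parents. Take a path of length $2k-5\ge1$ in $\Gamma-\{w,w'\}$ starting at $z$. It ends at a blue vertex $w''$, and by symmetry we may assume that $p(w'')\ne p(w)$. Then $x\,p(w)\,w\,z\dots w''\,p(w'')\,x$ is a $C_{2k}$. If there is no such $z$, take any path of length $2k-2$ in $\Gamma$ with blue ends. All its blue vertices have the same parent, and this parent closes the path to a $C_{2k}$.

(c) By (a) with $A=V(F)\setminus\{x\}$, we have $\vol N(x)\le(8k+1)n$ for every $x$. Hence $\sum_w\deg(w)^2=\sum_x\vol N(x)=O_k(n^2)$. By (a) with $w$ in place of $x$, and $A=Z_w$,
\[
\vol N(w)=\deg w+e(Z_w,N(w))\le(4k+1)\deg w+4k|Z_w|.
\]
Multiply by $\deg w$ and sum over $w$. The result is $O_k(n^2)$, since $\sum_w|Z_w|\deg w=\sum_x\vol Z_x=O_k(n^2)$ by~(b).
\end{proof}

\section{Proofs of the two main results}\label{sec:main}

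\begin{proof}[Proof of Theorem~\ref{thm:kst}]
We may assume that $h\ge3$, since the case $h=2$ then follows by enlarging $C$. Let $C$ be large in terms of $s$ and $t$. Passing to an induced subgraph of largest average degree, we may assume that $G$ is balanced, with average degree $d\ge d_0:=C(h^2\log^4h)^{s-1}$.

As $G$ is $K_{t,t}$-free, Lemma~\ref{lem:degree} either finishes the proof or gives an induced subgraph $G'$ with $d(G')\ge d/10$ and $\Delta(G')\le d^{5t}$. By Lemma~\ref{lem:spread}, $G'$ has a balanced $d$-spreading induced subgraph $F$ with $d(F)\ge d/20$. By Lemma~\ref{lem:count},
\[
\big(h\rho(F)+h^2\sigma(F)\big)\log^4d=O_{s,t}\big(h^2d^{-1/(s-1)}\log^4d\big)=O_{s,t}\big(C^{-1/(s-1)}\log^4C\big).
\]
The last step uses that $x^{-1/(s-1)}\log^4x$ decreases for $x\ge d_0$, and that $\log d_0=O_s(\log C\cdot\log h)$. The right-hand side tends to zero as $C$ grows. So Lemma~\ref{lem:link}, with $K=5t$, gives an induced proper subdivision of $K_h$ in $F$, and hence in $G$.
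\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c2k}]
Again assume that $h\ge3$ and that $G$ is balanced, now with average degree $d\ge Ch\log^4h$. As $G$ is $K_{k,k}$-free, Lemmas~\ref{lem:degree} and~\ref{lem:spread} either finish the proof or give a balanced $d$-spreading induced subgraph $F$ with $d(F)\ge d/20$ and $\Delta(F)\le d^{5k}$. By Lemma~\ref{lem:count} and $h\le d$,
\[
\big(h\rho(F)+h^2\sigma(F)\big)\log^4d=O_k\Big(\frac hd\log^4d\Big)=O_k\Big(\frac{\log^4C}{C}\Big).
\]
For large $C$, Lemma~\ref{lem:link} with $K=5k$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Lemmas~\ref{lem:spread} and~\ref{lem:link} involve no forbidden subgraph, and Lemma~\ref{lem:degree} only needs some complete bipartite graph to be excluded. To obtain a bound for any other forbidden bipartite graph, it is therefore enough to estimate $\rho$ and $\sigma$ in balanced graphs that avoid it.

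The logarithmic loss has a single source, the union bound over $O(T^2)=O(\log^4d)$ pairs of times in Step~1 of Lemma~\ref{lem:link}. We have not removed it. In particular, our argument does not answer the question from~\cite{HMMS} of whether average degree $O_k(h)$ suffices in Theorem~\ref{thm:c2k}.

\begin{thebibliography}{99}\small
\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BT} B.~Bollob\'as and A.~Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998), 883--887.
\bibitem{BBCD} R.~Bourneuf, M.~Buci\'c, L.~Cook and J.~Davies, On polynomial degree-boundedness, \emph{Adv. Comb.} (2024).
\bibitem{BFU94} A.~Z.~Broder, A.~M.~Frieze and E.~Upfal, Existence and construction of edge-disjoint paths on expander graphs, \emph{SIAM J. Comput.} 23 (1994), 976--989.
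\bibitem{BFU99} A.~Z.~Broder, A.~M.~Frieze and E.~Upfal, Static and dynamic path selection on expander graphs: a random walk approach, \emph{Random Structures Algorithms} 14 (1999), 87--109.
\bibitem{DGHMS} X.~Du, A.~Gir\~ao, Z.~Hunter, R.~McCarty and A.~Scott, Induced $C_4$-free subgraphs with large average degree, \emph{J. Combin. Theory Ser. B} (2025).
\bibitem{Gaj} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, S.~Ordyniak, F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil and S.~Sikdar, Kernelization using structural parameters on sparse graph classes, \emph{J. Comput. System Sci.} 84 (2017), 219--242.
\bibitem{GH} A.~Gir\~ao and Z.~Hunter, Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree, \emph{Int. Math. Res. Not.} (2025), rnaf025.
\bibitem{GHgirth} A.~Gir\~ao and Z.~Hunter, Induced subdivisions of $K_{d+1}$ in graphs of high girth, arXiv:2603.09521.
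\bibitem{GS} L.~Gishboliner and A.~Shapira, A generalized Tur\'an problem and its applications, arXiv:1712.00831.
\bibitem{GMT} S.~Goel, R.~Montenegro and P.~Tetali, Mixing time bounds via the spectral profile, \emph{Electron. J. Probab.} 11 (2006), 1--26.
\bibitem{HMMS} Z.~Hunter, A.~Milojevi\'c, P.~Morawski and B.~Sudakov, Nearly tight bounds for induced subdivisions, arXiv:2607.06444.
\bibitem{JLMY} T.~Jiang, S.~Letzter, A.~Methuku and L.~Yepremyan, Rainbow subdivisions of cliques, arXiv:2108.08814.
\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.
\bibitem{KL} T.~Korhonen and D.~Lokshtanov, Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition, arXiv:2308.04795.
\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.
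\bibitem{KW} P.~Kuang and Y.~Wang, Induced subdivisions in graphs of large girth, arXiv:2605.17218.
\bibitem{KO} D.~K\"uhn and D.~Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, \emph{Combinatorica} 24 (2004), 287--304.
\bibitem{LM} H.~Liu and R.~Montgomery, A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs, \emph{J. Lond. Math. Soc.} 95 (2017), 203--222.
\bibitem{LK} L.~Lov\'asz and R.~Kannan, Faster mixing via average conductance, \emph{Proc. 31st ACM STOC} (1999), 282--287.
\bibitem{Mader} W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.
\bibitem{MP} B.~Morris and Y.~Peres, Evolving sets, mixing and heat kernel bounds, \emph{Probab. Theory Related Fields} 133 (2005), 245--266.
\end{thebibliography}

\end{document}
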